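\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{rmrk}{Remark}[section]
\newtheorem{bsrvtn}{Observation}[section]
\newcommand{\B}[1]{\mathtt{#1}}
\newcommand{\x}{{\sf x}}
\newcommand{\y}{{\sf y}}
\newcommand{\z}{{\sf z}}

\begin{document}
\title{Long Patterns in Binary Cube-Free Words: Avoidability and Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The avoidability of patterns with an arbitrary number $k$ of variables by binary cube-free words is studied. Every such pattern of length at least $9\cdot2^{k-2}$ is shown to be avoided by exponentially many binary cube-free words, while some patterns of length $8\cdot2^{k-2}-1$ are unavoidable. The exact length threshold is proved to double with each variable after the third. Finally, a length bound of order $2^k$ is obtained for binary $\beta$-free words for every $\beta>7/3$. For smaller $\beta$ no length bound exists.
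\end{abstract}

\section{Introduction}

A word \emph{meets} a pattern if one of its factors is obtained from the pattern by replacing the variables with non-empty words, and \emph{avoids} it otherwise. For a set of patterns, one asks whether the avoiding language is infinite and, if it is, how fast it grows.

For a single pattern, length alone is often enough to decide. Cassaigne conjectured that every pattern with $k$ variables and length at least $3\cdot2^{k-1}$ is avoidable over two letters. After the work of Bell and Goh \cite{BeGo} and Rampersad \cite{Ram}, this was proved by Blanchet-Sadri and Woodhouse \cite{BSW} and by Ochem and Pinlou \cite{OP}. These proofs do not provide cube-free words, and for cube-free words the bound is false.

Merca\c{s}, Ochem, Samsonov, and Shur \cite{MOSS} classified the \emph{binary} patterns avoidable by binary cube-free words. By their main theorem, the longest unavoidable ones have length 7, and all longer ones are avoided by exponentially many cube-free words. To our knowledge, no analogous result is known for three or more variables.

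\smallskip
In this paper we remove the restriction on the number of variables, and we replace cubes by the smallest possible powers. Let $N(k)$ be the least number such that every pattern with at most $k$ variables and length at least $N(k)$ is avoided by infinitely many binary cube-free words. Thus $N(2)=8$ by \cite{MOSS}. A pattern is \emph{doubled} if each of its variables occurs at least twice.

\begin{thrm}[Main theorem]\label{main}
Let $P$ be a pattern with $k\ge2$ variables.\\
1) If $|P|\ge9\cdot2^{k-2}$, then the binary language avoiding $\{{\sf xxx},P\}$ has exponential growth. For some $P$ of length $8\cdot2^{k-2}-1$, this language is finite.\\
2) For all $k\ge3$, one has $N(k)=2^{k-3}N(3)$, where $N(3)\in\{16,17,18\}$.\\
3) If $P$ is doubled and $|P|\ge9k+9$, then the binary language avoiding $\{{\sf xxx},P\}$ has growth rate at least $25/18\approx1.389$.\\
4) Let $|P|\ge2^{k+10}$ and $\beta>2$. If $\beta>7/3$, then the language of binary $\beta$-free words avoiding $P$ has exponential growth. If $\beta\le7/3$, this language is finite when the Thue-Morse word meets $P$, and is infinite of polynomial growth otherwise.
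\end{thrm}

For comparison with statement~3, the whole binary cube-free language has growth rate about $1.4576$ \cite{Shur}. The exponent $7/3$ in statement~4 is optimal, because the Thue-Morse word meets arbitrarily long binary patterns, namely its own prefixes. The constant in statement~1 is within the factor $9/8$ of the optimum. We expect that $N(k)=2^{k+1}$, but we do not prove this; statement~2 reduces the question to the ternary patterns of length 16.

Our main tool is a sufficient condition for a set of factors to be avoidable by cube-free words. It combines the power series method \cite{BeGo,Ram,Och} with weights on the states of an automaton. Such weights were used to count power-free words by Kolpakov \cite{Kol} and Shur \cite{Shur}; see also \cite{BuRo}. Our automaton has only seven non-initial states, so the proofs need no computer search beyond that in the quoted results.

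\smallskip
Section~\ref{sect:prel} contains notation and the quoted results. The sufficient condition is proved in Sect.~\ref{sect:factors} and applied in Sect.~\ref{sect:avoid} to get statements 1--3. Statement~4 is proved in Sect.~\ref{sect:exp}.

\section{Preliminaries}\label{sect:prel}

Words are over $\{0,1\}$ unless stated otherwise. The \emph{negation} $\bar w$ of a binary word or pattern $w$ is obtained by exchanging the two symbols. Morphisms are non-erasing. The \emph{exponent} of a word is its length divided by its least period. A word is \emph{$\beta$-free} [\emph{$\beta^+$-free}] if all its factors have exponents less than [at most] $\beta$. The \emph{growth rate} of a factorial language with $C(n)$ words of length $n$ is $\lim C(n)^{1/n}$. The Thue-Morse word $\mathbf t$ is generated by the morphism $\theta(0)=01$, $\theta(1)=10$; it is $2^+$-free \cite{Thue}.

We call a pattern \emph{unavoidable} if it is avoided by only finitely many binary cube-free words, and \emph{exponentially avoidable} if the cube-free words avoiding it have growth rate greater than~1. A pattern having an exponentially avoidable factor is exponentially avoidable. We use the classification of \cite{MOSS} in the following form.

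\begin{lmm}[\cite{MOSS}]\label{binary}
A binary pattern of length at least 6 is unavoidable if it equals, up to negation and reversal, one of
\begin{equation}\label{list}
\sf xxyyxy,\ xyxxyx,\ xyxyyx,\ xyyxxy,\ xyxxyyx,
\end{equation}
and is exponentially avoidable otherwise.
\end{lmm}

\begin{lmm}[Karhum\"aki, Shallit \cite{KaSh}]\label{KS}
1) The number of $(7/3)$-free binary words of length $n$ is polynomially bounded. Each of these words has the form $u\theta(w)v$, where $|u|,|v|\le2$ and $w$ is $(7/3)$-free.\\
2) The morphism
\[
\begin{array}{ll}
\psi(0)=011010011001001101001,&\psi(1)=100101100100110010110,\\
\psi(3)=011010011011001101001,&\psi(2)=100101100110110010110
\end{array}
\]
maps every square-free word over $\{0,1,2,3\}$ to a $(7/3)^+$-free word.
\end{lmm}

The next two facts are standard; compare \cite{OP}.

\begin{lmm}\label{double}
1) If $P$ is unavoidable and $\z$ is a new variable, then $P\z P$ is unavoidable.\\
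2) If a pattern with $k$ variables and length at least $2n$ is not doubled, then it has a factor with at most $k-1$ variables and length at least $n$.
\end{lmm}

\begin{proof}
1) Suppose that all cube-free words of length $M$ meet $P$. Only finitely many morphisms $h$ satisfy $|h(P)|\le M$. So every long enough cube-free word contains two disjoint non-adjacent occurrences of the same word $h(P)$.

2) Cut the pattern at a variable occurring once and take the longer part.
\end{proof}

A binary word is \emph{admissible} if it has no factors $000$, $111$, $010101$, $101010$. A \emph{double} is an occurrence of $00$ or $11$. Throughout the paper we put
\[
\xi=18/25=0.72 .
\]

\section{Forbidding factors in cube-free words}\label{sect:factors}

\begin{thrm}\label{factors}
Let $V$ be a set of binary words of length at least 11 such that $\sum_{v\in V}\xi^{|v|}\le0.026$. Then the language of binary cube-free words containing neither $v$ nor $\bar v$ for any $v\in V$ has growth rate at least $1/\xi$.
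\end{thrm}

We may assume that all words in $V$ are admissible, since the others contain cubes.

\subsection{Encoding by blocks}

A binary word starting with 0 is determined by the lengths of its runs of equal letters. We group the run lengths into the \emph{blocks}
\[
\B a=2,\qquad \B b=21,\qquad \B c=211,\qquad \B d=2111,
\]
whose \emph{lengths} are 2, 3, 4, 5, respectively. For a word $w$ over $\{\B a,\B b,\B c,\B d\}$, let $\pi(w)$ be the corresponding binary word starting with 0, and let $\|w\|=|\pi(w)|$. For example, $\pi(\B{acb})=00\,1101\,001$. The map $\pi$ is injective, the word $\pi(w)$ is admissible, and its doubles are exactly the beginnings of blocks. This implies the following.

\begin{bsrvtn}\label{core}
Let an admissible word containing a double be written as $v=v_1v_2v_3$, where $v_2v_3$ starts at the first double and $v_3$ starts at the last double. Put $j=|v_1|$ and $i=|v_3|$. Then $j\le4$, $2\le i\le6$, and $v_2$ determines a block word $K(v)$ with $\|K(v)\|=|v|-i-j$. If $v$ or $\bar v$ occurs in $\pi(w)$, then $K(v)$ occurs in $w$, followed by a block of length at least $i-1$ and, if $j\ge1$, preceded by a block of length at least $j+1$.
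\end{bsrvtn}

Square brackets will denote a choice of one block. Let $X$ be the set of block words having no factors
\[
\B{aaaa},\qquad \B{bb},\qquad \B{dd},\qquad [\B{cd}]\B b[\B{cd}].
\]
We also need seven small sets of block words:
\begin{gather*}
F_1=\B{acaca},\quad F_2=\B{caca}[\B{cd}],\quad F_3=\B{dacac},\quad F_4=\B{baabaab},\\
F_5=\B{aabaabaa},\quad F_6=\B{abaabaa}[\B{cd}],\quad F_7=[\B{cd}]\B{aabaaba}.
\end{gather*}

\begin{lmm}\label{cubes}
There is a set $C$ of admissible words of length at least 25, with $\sum_{v\in C}\xi^{|v|}<0.0048$, having the following property. If $w\in X$ and $\pi(w)$ contains a cube, then either\\
(i) $w$ has a factor from $F_1\cup\dots\cup F_7$, or\\
(ii) $w$ has a prefix $UU$, where $U$ consists of at least two blocks, or\\
(iii) $\pi(w)$ contains $v$ or $\bar v$ for some $v\in C$.
\end{lmm}

\begin{proof}
Let $\pi(w)$ contain $u^3$, where $u$ is primitive and $|u|=p$. Then $p\ge3$ and the two-sided word $\cdots uuu\cdots$ is admissible. So it is encoded by a block word $\cdots UUU\cdots$ with $\|U\|=p$. Let $U$ consist of $n$ blocks. The number of runs in a period equals $p-n$ and must be even.

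Apply Observation~\ref{core} to $u^3$. If the cube starts at the second letter of a block, then $w$ contains $3n-2$ consecutive blocks of $\cdots UUU\cdots$, and their two neighbours in $w$ are at least as long as their neighbours in $\cdots UUU\cdots$. In all other cases $w$ contains $3n-1$ consecutive blocks of $\cdots UUU\cdots$. For $p\le7$ this leaves the following possibilities, with $U$ given up to conjugacy.
\[
\begin{array}{|c|l|l|}
\hline
p&U&\text{factor of }w\\
\hline
3&\B b&\B{bb}\text{ or }[\B{bcd}]\B b[\B{bcd}]\\
4&\B{aa}&\B{aaaa}\\
5&\B d&\B{dd}\\
6&\B{ac}&\B{acaca},\ \B{caca}[\B{cd}],\text{ or }[\B{cd}]\B{acac}\\
7&\B{aab}&\B{aabaabaa},\ \B{baabaab},\ \B{abaabaa}[\B{cd}],\text{ or }[\B{cd}]\B{aabaaba}\\
\hline
\end{array}
\]
The first three rows contradict $w\in X$, and the last two give (i).

Now let $p\ge8$, so $n\ge2$. Shift the cube to the left as long as the period $p$ persists. If it becomes a prefix of $\pi(w)$, then (ii) holds. Otherwise $\pi(w)$ contains a word $v=\bar au^3$, where $a$ is the last letter of $u$. Let $C$ consist of all words $v$ arising in this way, one from each pair $\{v,\bar v\}$.

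The word $u$ cannot start with a double, since then $v$ would start with a cube of a letter. Hence $v$ is determined, up to negation, by $U$ and a position of $U$ that is not the first position of a block. Moreover, $\cdots UUU\cdots$ has no factor forbidden in $X$, because $3n-2$ of its consecutive blocks occur in $w$. Together with the parity condition, this gives
\[
\begin{array}{|l|c|c|c|c|}
\hline
p&8&9&10&11\\
\hline
U&\B{cc}&\B{aad},\B{abc},\B{acb}&\B{aaac},\B{abab}&\B{acd},\B{adc}\\
\hline
\text{number of words }v\text{, at most}&3&18&9&16\\
\hline
\end{array}
\]
For larger $p$ we use the number $M_p$ of all block words $U$ with $\|U\|=p$ and a marked non-initial position in the first block. The values $M_7,\dots,M_{11}$ are $14,20,32,48,73$, and $M_p=M_{p-2}+M_{p-3}+M_{p-4}+M_{p-5}$. By induction, $M_p\le0.7\cdot1.54^p$ for $p\ge7$. Therefore
\[
\sum_{v\in C}\xi^{|v|}\le3\xi^{25}+18\xi^{28}+9\xi^{31}+16\xi^{34}+0.7\,\xi\,\frac{(1.54\,\xi^3)^{12}}{1-1.54\,\xi^3}<0.00475.\qedhere
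\]
\end{proof}

\subsection{Counting block words}

Assign a \emph{state} to each word of $X$. The empty word has state $\varepsilon$. A word ending with exactly $i$ blocks $\B a$ has state $\B a_i$ ($i=1,2,3$). A word ending with $[\B{cd}]\B b$ has state $\B b'$. For any other word, the state is its last block. The state determines which blocks can be appended within $X$, and it determines the resulting states.

Table~\ref{tab} defines a number $R(s)$ for each state $s$. We write $R(w)$ for the value at the state of $w$, and similarly for other functions of states. Put
\[
T(w)=\sum_{e:\ we\in X}\xi^{\|e\|}R(we),
\]
where $e$ runs over the blocks. For instance, $T(\B d)=1000\xi^2+391\xi^3+933\xi^4$. The \emph{weight} of $w$ is $\xi^{\|w\|}R(w)$.

\begin{table}[htb]
\caption{Values of $R$, lower bounds for $T$, and the data used in Case 1.}\label{tab}
\centerline{
\begin{tabular}{|c|r|r|l|r|}
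\hline
$s$&$R(s)$&$T(s)\ge$&$I(s)$&$m(s)$\\
\hline
$\varepsilon$&0&1212.15&$1,\dots,7$&31.18\\
$\B a_1$&1000&1136.98&1, 3, 4, 5, 7&21.25\\
$\B a_2$&855&989.24&1, 3, 4, 7&18.93\\
$\B a_3$&570&693.75&3, 4, 7&8.86\\
$\B b$&780&921.02&1, 2, 3, 6, 7&25.93\\
$\B b'$&391&518.40&1, 6&12.18\\
$\B c$&933&1066.96&2, 3, 4, 6, 7&18.79\\
$\B d$&785&915.07&2, 4, 6, 7&15.28\\
\hline
\end{tabular}}
\end{table}

\begin{proof}[Proof of Theorem~\ref{factors}]
For each $v\in V\cup C$, the word $K(v)$ is non-empty because $|v|\ge11$. In the notation of Observation~\ref{core}, we forbid all block words $eK(v)e'$ with $\|e\|\ge j+1$ and $\|e'\|\ge i-1$. Here the block $e$ is omitted if $j\le1$, and the block $e'$ is omitted if $i\le3$.

Call $w\in X$ \emph{good} if it contains none of these words and satisfies neither (i) nor (ii) of Lemma~\ref{cubes}. Prefixes of good words are good. If $w$ is good, then $\pi(w)$ belongs to the language from the theorem. So it is enough to show that the series
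\[
G=\sum_{w\text{ good}}\xi^{\|w\|}
\]
diverges. Assume that $G<\infty$, and let $W<\infty$ be the total weight of good words.

Append one block to each good word in all ways permitted by $X$. The resulting words have total weight $\sum_{w\text{ good}}\xi^{\|w\|}T(w)$. They are the non-empty good words together with the \emph{critical} words, that is, the words of $X$ which are not good but whose proper prefixes are all good. We bound the weight of critical words according to the reason why they are not good.

\smallskip
\emph{Case 1}: the word is $wf$ with $f\in F_r$. The state of $wf$ depends only on $f$. The sums $\sum_{f\in F_r}\xi^{\|f\|}R(f)$ for $r=1,\dots,7$ are less than
\[
m_1,\dots,m_7=10.07,\ 7.82,\ 3.51,\ 2.93,\ 2.32,\ 2.11,\ 2.42 .
\]
Since the proper prefixes of $wf$ are good, the word $w$ cannot end with $[\B{cd}]$ if $r=1$, with $\B a$ if $r\in\{2,6\}$, or with $[\B{bcd}]$ if $r=5$. Using also $wf\in X$, we see that $r$ belongs to the set $I(w)$ from Table~\ref{tab}. With $m(s)=\sum_{r\in I(s)}m_r$, the weight of these critical words is at most $\sum_{w\text{ good}}\xi^{\|w\|}m(w)$.

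\smallskip
\emph{Case 2}: the word is $UU$, where $U$ has at least two blocks. With $\mu=\xi^4+\xi^6+\xi^8+\xi^{10}$, the weight of these words is at most $1000\mu^2/(1-\mu)<556$.

\smallskip
\emph{Case 3}: the word is $wK(v)e'$ for some $v\in V\cup C$, where $w$ ends with a block of length at least $j+1$ if $j\ge2$. Fix $v$. Let $G_e$ be the part of the sum $G$ coming from the words that end with $e$. Removing the last block, we get
\[
G_{\B b}\le\xi^3(G-G_{\B b}),\qquad G_{\B c}\le\xi^4G,\qquad G_{\B d}\le\xi^5(G-G_{\B d}).
\]
Thus $G_{\B b}<0.272G$, $G_{\B c}<0.269G$, and $G_{\B d}<0.163G$. It follows that, for each $j\le4$, the sum of $\xi^{\|w\|}$ over all possible $w$ is at most $\xi^{j-1}G$.

If $i\le3$, then $e'$ is absent and the final value of $R$ is at most 1000. For $i=4,5,6$, the sum of $\xi^{\|e'\|}R(wK(v)e')$ over all possible $e'$ is less than $694$, $403$, $152$, respectively. In all cases this contribution is at most $1000\,\xi^{i-3}$. So the critical words coming from $v$ have weight at most
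\[
\xi^{j-1}G\cdot\xi^{|v|-i-j}\cdot1000\,\xi^{i-3}=1000\,\xi^{|v|-4}G .
\]
Summing over $v$, we get at most $1000\,\xi^{-4}(0.026+0.0048)G<114.7\,G$.

\smallskip
The three cases give
\[
W\ge\sum_{w\text{ good}}\xi^{\|w\|}\bigl(T(w)-m(w)-114.7\bigr)-556 .
\]
By Table~\ref{tab}, the expression in parentheses exceeds $R(w)$ for every non-empty $w$, and exceeds $1000$ for the empty word. Hence $W>W$, a contradiction.
\end{proof}

\section{Avoidable and unavoidable patterns}\label{sect:avoid}

For a variable $p$ of a pattern $P$, let $n_p$ be the number of its occurrences. Put $t_n=\xi^n$ and
\[
S(P)=\sum_h\prod_p t_{n_p}^{\,|h(p)|-1},
\]
where the sum is over the morphisms $h$ with $h(P)$ admissible, taken up to negation. Then $\sum_h\xi^{|h(P)|}=\xi^{|P|}S(P)$, and Theorem~\ref{factors} gives the following.

\begin{bsrvtn}\label{crit}
If $|P|\ge11$ and $\xi^{|P|}S(P)\le0.026$, then the binary language avoiding $\{{\sf xxx},P\}$ has growth rate at least $25/18$.
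\end{bsrvtn}

Let $f_1=f_2=1,f_3=2,\dots$ be the Fibonacci numbers and $\varphi=(1+\sqrt5)/2$. There are $f_{n+1}$ words of length $n$ that start with a given letter and contain neither $000$ nor $111$. So the sum of $t^{|u|-1}$ over all non-empty admissible words $u$ is at most
\[
\Phi(t)=\frac{2(1+t)}{1-t-t^2}=2+4t+6t^2+10t^3+\cdots .
\]
In particular,
\begin{equation}\label{crude}
S(P)\le\frac12\prod_p\Phi(t_{n_p}),\qquad \Phi(t_2)<14.27,\quad\Phi(t_3)<5.64,\quad\Phi(t_8)<2.33 .
\end{equation}

Call a pattern \emph{reduced} if none of its factors with at most two variables is exponentially avoidable. By Lemma~\ref{binary}, the binary factors of a reduced pattern are cube-free and have length at most 7, and those of length 6 or 7 are listed in \eqref{list}. Consequently, each of them contains each variable at most four times.

\subsection{Doubled patterns}

\begin{thrm}\label{doubled}
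Let $P$ be a doubled pattern with $k$ variables.\\
1) If $|P|\ge9k+9$, then the binary language avoiding $\{{\sf xxx},P\}$ has growth rate at least $25/18$.\\
2) If $k\ge4$ and $|P|\ge2^{k+1}$, then $P$ is exponentially avoidable.
\end{thrm}

\begin{proof}
1) We have $\xi^9<0.052$ and $14.27\,\xi^9<1$. So \eqref{crude} gives $\xi^{|P|}S(P)\le\frac12\xi^9(14.27\,\xi^9)^k<0.026$.

2) For $k\ge5$ we have $2^{k+1}\ge9k+9$. Let $k=4$. We may assume that $P$ is reduced. Let its variables occur $n_1\le n_2\le n_3\le n_4$ times; then $n_4\ge8$. If $n_2\ge3$, the product in \eqref{crude} is less than $14.27\cdot5.64^2\cdot2.33<1110$. If $n_2=2$, the two rarest variables cut $P$ into five binary factors. Then $n_4\le20$, whence $n_3\ge8$, and the product is less than $14.27^2\cdot2.33^2<1110$. In both cases $\xi^{|P|}S(P)<555\,\xi^{32}<0.016$.
\end{proof}

\subsection{Ternary patterns}

For three variables the estimate \eqref{crude} is too weak. The next two lemmas take into account the neighbours of a variable.

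\begin{lmm}\label{slot}
Let $Z_2=7.12$ and $Z_3=3.58$. Let $n\in\{2,3\}$, and let $u,v$ be words of length~2. Then the sum of $t_n^{|w|-1}$ over all non-empty $w$ such that $uwv$ is admissible is at most $Z_n$. If $u$ or $v$ is a double, this sum is at most $1+t_nZ_n$.
\end{lmm}

\begin{proof}
Write $t=t_n$. First let $u,v\in\{01,10\}$. Remove the first and the last run of $uwv$; both are single letters. The lengths of the remaining runs determine $w$, and they sum to $|w|+2$. The parity of the number of these runs is determined by $u$ and $v$. Their sequence consists of at most three 1's followed by blocks. The generating function of such sequences by their sum, and the same function with the sign $(-1)^{\text{number of runs}}$, are
\[
A(t)=\frac{1+t+t^2+t^3}{1-t^2-t^3-t^4-t^5},\qquad A^-(t)=\frac{1-t+t^2-t^3}{1+t^2-t^3+t^4-t^5}.
\]
Discarding the sequences with sum at most 2, we bound the required sum by
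\[
\frac{A(t)-1-t-2t^2}{2t^3}+\frac{|A^-(t)-1+t|}{2t^3}.
\]
This is less than $6.958+0.156<Z_2$ for $n=2$, and less than $3.354+0.219<Z_3$ for $n=3$.

If $u=00$, then either $w=1$, or $w=1w'$ with $01w'v$ admissible. The other doubles are symmetric. This gives the bound $1+tZ_n$ if exactly one of $u,v$ is a double, and $1+t(1+tZ_n)$ if both are. It remains to note that $1+tZ_n\le Z_n$.
\end{proof}

\begin{lmm}\label{pair}
Let $P$ contain the factors $ppq$ and $qpp$, where $p\ne q$ are variables. Put $s=t_{n_p}$ and $t=t_{n_q}$. Then the sum of $s^{|h(p)|-1}t^{|h(q)|-1}$ over all pairs $(h(p),h(q))$ that are possible for admissible $h(P)$, up to negation, is at most
\[
\tau(n_p,n_q)=\Bigl(\frac1{1-t-t^2}-t^2\Bigr)+s\bigl(\Phi(t)-3t\bigr)+\Bigl(\frac{\Phi(s)}2-1-2s\Bigr)\Phi(t).
\]
\end{lmm}

\begin{proof}
Let $h(p)$ start with 0. If $h(p)=0$, then $h(q)$ starts and ends with 1. There are at most $f_l$ such words of length $l$, and only one of length 3. This gives the first summand. If $|h(p)|=2$, then $h(p)=01$ and $h(q)\notin\{00,11,01\}$, which gives the second summand. The third one accounts for $|h(p)|\ge3$.
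\end{proof}

The function $\tau$ decreases in both arguments, being a power series in $s,t$ with non-negative coefficients. We need the following values:
\begin{equation}\label{tau}
\begin{array}{c|cccccccc}
(n_p,n_q)&(7,9)&(8,8)&(9,7)&(10,6)&(11,5)&(12,4)&(8,5)&(12,3)\\
\hline
\tau<&1.344&1.28&1.25&1.27&1.34&1.51&1.51&2.01
\end{array}
\end{equation}

\begin{thrm}\label{ternary}
Every pattern with at most three variables and length at least 18 is exponentially avoidable.
\end{thrm}

\begin{proof}
We may assume that the pattern $P$ is reduced and $|P|=18$. Since $9.6\,\xi^{18}<0.026$, it suffices by Observation~\ref{crit} to prove that $S(P)\le9.6$.

Let $n_\x\ge n_\y\ge n_\z$. The occurrences of $\z$ cut $P$ into $n_\z+1$ possibly empty \emph{segments}. Each segment has length at most 7, so $n_\z\ge2$. The \emph{excess} of a segment is its number of $\x$'s minus its number of $\y$'s. If a segment has no factor $\sf xxy$, then $\sf xx$ can occur in it only as a suffix. Since $\sf xyxyxx$ is not in \eqref{list}, we obtain the following property.
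\begin{itemize}
\item[($\vartriangle$)] A segment that lacks $\sf xxy$, or lacks $\sf yxx$, has excess at most 2, and has length at most 4 if its excess is 2.
\end{itemize}
By \eqref{list}, a segment of length 7 contains both $\sf xxy$ and $\sf yxx$.

Put $g(n)=1/(1-\varphi t_n)$. The function $\log g(n)=\sum_{i\ge1}(\varphi t_n)^i/i$ is convex in $n$. We have
\[
g(4)<1.7694,\quad g(5)<1.4558,\quad g(9)<1.0919,\quad g(10)<1.0645,\quad g(11)<1.0457 .
\]

\emph{Case 1}: $n_\z\ge4$. A shortest factor of $P$ containing all three variables has the form $pqr$ or $pqqr$. In both cases, if $h(P)$ is admissible, then $h(p)h(q)h(r)$ contains neither $000$ nor $111$. So, for prescribed lengths of the three images with sum $e+3$, there are at most $f_{e+4}\le3.1\varphi^e$ morphisms up to negation. Hence
\[
S(P)\le3.1\,g(n_\x)g(n_\y)g(n_\z).
\]
If $(n_\x,n_\y,n_\z)\ne(10,4,4)$, convexity gives $S(P)\le3.1\,g(9)g(5)g(4)<8.8$.

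For the triple $(10,4,4)$ we improve the term with $e=0$. In this term two variables are mapped to the same letter. Then the third variable must occur in every factor of $P$ of length 3, hence at least six times, so it is $\x$. Thus the term is at most 1, and
\[
S(P)\le1+3.1\bigl(g(10)g(4)^2-1\bigr)<8.3 .
\]

\emph{Case 2}: $n_\z=3$. There are four segments, of total length 15.

\emph{Case 2.1}: no two consecutive segments both have length at least 2. Then two segments have total length at least 13, so one has length 7 and another has length at least 6. Hence $P$ contains $\sf xxy$ and $\sf yxx$, and $n_\y\ge5$, $n_\x\ge8$. Lemma~\ref{pair} gives $S(P)\le\tau(8,5)\Phi(t_3)<8.6$.

\emph{Case 2.2}: some $\z$ stands between two segments of length at least 2. Then $h(\x)$ and $h(\y)$ determine two letters on each side of this occurrence of $h(\z)$. By Lemma~\ref{slot}, the sum over $h(\z)$ is at most $Z_3$.

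If $n_\y=3$, the total excess is 9. By ($\vartriangle$), $P$ contains $\sf xxy$ and $\sf yxx$, so $S(P)\le\tau(12,3)Z_3<7.2$.

Let $n_\y\ge4$. Some segment has length at least 4. So $P$ contains $\sf xy$ or $\sf yx$, and $h(\x),h(\y)$ are not the same letter. Up to negation, there is one pair of images with total length 2. For prescribed lengths with sum $e+2\ge3$, there are at most $f_{e+3}\le1.91\varphi^e$ pairs. By convexity,
\[
S(P)\le\bigl(1+1.91(g(11)g(4)-1)\bigr)Z_3<2.63\cdot3.58<9.5 .
\]

\emph{Case 3}: $n_\z=2$. There are three segments, of total length 16. Each has length at least 2, so the sum over $h(\z)$ is at most $Z_2$. Also $8\le n_\x\le12$.

\emph{Case 3.1}: $n_\x\le9$. The longest segment has length at least 6. By \eqref{list}, it contains $\sf xyyx$ or $\sf yxxy$. So Lemma~\ref{pair} applies with $(n_p,n_q)\in\{(7,9),(8,8),(9,7)\}$, and $S(P)<1.344\cdot7.12<9.6$.

\emph{Case 3.2}: $n_\x\ge10$. The total excess is at least 4. Suppose that $P$ lacks $\sf xxy$ or $\sf yxx$. Then no segment has length 7, so the lengths are $6,6,4$ or $6,5,5$ in some order. The excess of a segment has the parity of its length. By ($\vartriangle$), the total excess is then at most 2, a contradiction. Thus Lemma~\ref{pair} applies with $p=\x$. If $n_\x\le11$, we get $S(P)<1.34\cdot7.12<9.6$.

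Finally, let $n_\x=12$. Each segment contains four $\x$'s and therefore has length at least~5. So two of the segments equal $\sf xxyxx$, and some $\z$ is adjacent to $\sf xx$. If $h(\x)$ is a letter, the second bound of Lemma~\ref{slot} applies. The first summand of $\tau(12,4)$, which corresponds to this situation, is less than $1.45$, and the other two together are less than $0.07$. Hence
\[
S(P)<1.45\,(1+t_2Z_2)+0.07\,Z_2<7.4 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of statements 1--3 of Theorem~\ref{main}]
Statement~3 is Theorem~\ref{doubled},\,1.

The first part of statement~1 holds for $k=2$ by Lemma~\ref{binary} and for $k=3$ by Theorem~\ref{ternary}. For $k\ge4$ we use induction. If $P$ is doubled, Theorem~\ref{doubled},\,2 applies. Otherwise, by Lemma~\ref{double},\,2, $P$ has a factor with at most $k-1$ variables and length at least $9\cdot2^{k-3}$, and this factor is exponentially avoidable. For the second part, start with $\sf xyxxyyx$ and apply Lemma~\ref{double},\,1 exactly $k-2$ times. The result has $k$ variables and length $2^{k+1}-1$.

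In particular, $16\le N(3)\le18$ and $N(k)\ge2^{k+1}$. Let $k\ge4$. By Lemma~\ref{double},\,1, $N(k)\ge2N(k-1)$. Conversely, take a pattern with $k$ variables and length at least $2N(k-1)\ge2^{k+1}$. It is avoidable by Theorem~\ref{doubled},\,2 if it is doubled, and by Lemma~\ref{double},\,2 if it is not. So $N(k)=2N(k-1)$, which proves statement~2.
\end{proof}

\begin{rmrk}
The same induction shows that a pattern with $k\ge3$ variables and length at least $2^{k+1}$ is exponentially avoidable unless it has a ternary factor of length 16. For ternary patterns of length 16, Observation~\ref{crit} requires $S(P)<5$, and our estimates do not reach this value.
\end{rmrk}

\begin{rmrk}
It is also proved in \cite{MOSS} that every avoidable binary pattern is avoided by a cube-free D0L-word. This fails for three variables. The pattern $({\sf xyxz})^2$ is exponentially avoidable, because exponentially many cube-free words have no squares $uu$ with $|u|\ge4$ \cite{MOSS}. On the other hand, a cube-free word $f^\infty(0)$ contains $00$, $0101$, or $011011$. Applying powers of $f$, we find in it a square $uu$ with $|u|\ge6$. The first letter of $u$ occurs again in position 3, 4, or 5, so $u$ is an image of $\sf xyxz$.
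\end{rmrk}

\section{Smaller exponents}\label{sect:exp}

To pass from cubes to the exponent $7/3$, we start from the words by which Karhum\"aki and Shallit \cite{KaSh} proved that the $(7/3)^+$-free language grows exponentially. Some letters of these words can be chosen freely, and we use this freedom to avoid a pattern. We make no attempt to optimize the constants.

\begin{thrm}\label{seven}
Every doubled pattern $P$ with $k$ variables and length at least $1200(k+1)$ is avoided by exponentially many binary $(7/3)^+$-free words.
\end{thrm}

\begin{proof}
Fix an infinite square-free word over $\{0,1,2\}$ and cut it into factors of length~4. Each factor contains 0. Choose one 0 in each factor and allow it to be replaced by 3. All words so obtained are square-free, since replacing 3 by 0 restores the original word. By Lemma~\ref{KS},\,2, their $\psi$-images are $(7/3)^+$-free. The words $\psi(0)$ and $\psi(3)$ differ in exactly one position. So these images are products of \emph{pieces} of length 84, where each piece has one free letter and 83 fixed ones.

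Let $c_n$ be the number of choices of the first $n$ pieces giving a word that avoids $P$; thus $c_0=1$. We prove by induction that $c_{n+1}\ge\lambda c_n$, where $\lambda=1.8$. Among the $2c_n$ extensions by one piece, we count those that contain an image $h(P)$. This image ends in the last piece. Fix its last position, in one of 84 ways, and fix the lengths $l_p=|h(p)|$.

Let the image intersect $j$ pieces, so that $j\ge\sum_p n_pl_p/84$. The preceding pieces can be chosen in at most $c_{n+1-j}\le\lambda^{1-j}c_n$ ways. Among the free letters of the last $j$ pieces, at most two lie outside the image, and at most $l_p/84+2$ lie in the first occurrence of $h(p)$. All the others are copies of earlier letters. So the number of extensions meeting $P$ is at most
\[
84\cdot4\lambda c_n\prod_p\Bigl(4\sum_{l\ge1}(2\lambda^{-n_p})^{l/84}\Bigr).
\]
Since $n_p\ge2$ and $\lambda^2/2=1.62$, the factor corresponding to $p$ is at most
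\[
4\lambda^{-(n_p-2)/84}\cdot\frac{84}{\ln1.62}<697\,\lambda^{-(n_p-2)/84}.
\]
The number of these extensions is therefore at most $605\cdot697^k\lambda^{-(|P|-2k)/84}c_n$. We have $(|P|-2k)/84\ge12k+14$, $\lambda^{12}>697$, and $\lambda^{14}>3025$. So this number is at most $0.2\,c_n$, and $c_{n+1}\ge1.8\,c_n$.
\end{proof}

\begin{proof}[Proof of statement 4 of Theorem~\ref{main}]
Let $\beta>7/3$. Applying Lemma~\ref{double},\,2 repeatedly, we find in $P$ a doubled factor with $i\ge1$ variables and length at least $2^{i+10}$. If $i\ge2$, then $2^{i+10}\ge1200(i+1)$ and Theorem~\ref{seven} applies. If $i=1$, this factor is avoided by all $(7/3)^+$-free words, and there are exponentially many of them. Every $(7/3)^+$-free word is $\beta$-free, so the growth is exponential.

Let $2<\beta\le7/3$. By Lemma~\ref{KS},\,1, the number of $\beta$-free words is polynomially bounded. Iterating the factorization from that lemma, we see that for each $n$ all long enough $\beta$-free words contain $\theta^n(0)$. Hence the avoiding language is finite if $\mathbf t$ meets $P$. If $\mathbf t$ avoids $P$, the language contains all factors of $\mathbf t$ and is infinite.
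\end{proof}

\end{document}
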